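\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ul}{\underline}

\title{The growth of Khovanov homology for coloured links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coloured Khovanov homology of every knot grows at most
exponentially with the colour. The reduced theory has a well defined growth
rate, which vanishes only for the unknot. For alternating knots this rate
is within a universal factor of the logarithm of the determinant, and for
two-bridge knots we compute the homology itself in every colour.
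\end{abstract}

\maketitle

\section{Introduction}

In \cite{khovanov} Khovanov gave two categorifications of the coloured Jones
polynomial of a knot $K$, both built on the $n$-cable $K^n$. The first,
$\KH_n(K)$, is the homology of a complex assembled from the Khovanov
homologies of the cables $K^{n-2i}$. The second is a reduced theory
$\rKh_n(K)$, obtained by cabling a long knot. Its Euler characteristic is the
normalised coloured Jones polynomial, the one that appears in the volume
conjecture.

A diagram with $c$ crossings has an $n$-cable with $cn^2$ crossings, so the
definitions bound the dimensions of these groups only by $e^{O(n^2)}$. Mackaay
and Turner \cite{mt} avoided this difficulty by replacing Khovanov homology
with Bar-Natan's deformation, and obtained a theory of dimension $n+1$. For the
original theories even the order of growth seems not to have been known; see
\cite{merkl} for machine calculations in small colours. Exponential growth is
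what one expects. Garoufalidis and L\^e \cite{gl} proved an exponential bound
for the coefficients of the polynomial, but this says nothing about the
generators that cancel in the Euler characteristic. For coloured HOMFLY
homology, Gorsky, Gukov and Sto\v{s}i\'c \cite{ggs} predicted exact
exponential growth for two-bridge and torus knots, Wedrich \cite{wedrich}
proved an exponential lower bound, and Conners \cite{conners} and Xu \cite{xu}
made calculations for torus knots.

In this paper we determine the order of growth of Khovanov's theories for all
knots. If $K$ has a diagram with $c$ crossings, then over any field
\[
\bigl(\dim\rKh_1(K)\bigr)^n\;\leq\;\dim\rKh_n(K)\;\leq\;(2+\sqrt3)^{cn},
\]
and the limit $h(K)=\lim\frac1n\log\dim\rKh_n(K)$ exists. A similar bound holds
for the ordinary Khovanov homology of the cables of any link. Thus, as far as
the size of its homology is concerned, a cable behaves like a link with $O(cn)$
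crossings. For alternating knots we show that
\[
\log\det K\;\leq\;h(K)\;\leq\;12\log\det K .
\]
The first inequality is an equality for two-bridge knots, whose groups
$\rKh_n$ we calculate over $\bZ$. We do not determine $h(K)$ exactly for other
prime knots, and the constants above are not claimed to be optimal.

The lower bounds are direct consequences of the link splitting spectral
sequence of Batson and Seed \cite{bs}, in the annular form due to Martin
\cite{martin}. The work lies in the upper bounds, for which we use the same
spectral sequence in a different way. It allows us to thread extra strands
through a diagram, and skein triangles with these strands cut the cable into
one piece for each crossing. The result is a homological version of the
$R$-matrix state sum used in \cite{gl}, and the cuts resemble those in stated
skein algebras \cite{le}. Our expansion of a cabled crossing is a form of one
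due to Rozansky \cite{rozansky}, and our rules for adding twists are analogues
of those in \cite{wedrich2,sw}. For the sharper results we insert Hogancamp's
bounded projectors \cite{hogancamp}. They multiply the dimension by a known
factor, and the same factor appears in our estimates and cancels.

Section \ref{sec:def} recalls the reduced theory and collects its formal
properties. The bounds for arbitrary knots and links are Theorems
\ref{thm:knots} and \ref{thm:links} of Section \ref{sec:all}. Alternating knots
are treated in Section \ref{sec:alt}, where the main result is Theorem
\ref{thm:alt}, and the two-bridge calculation is Theorem \ref{thm:twobridge} of
Section \ref{sec:two}. In the last section we return to the unreduced theory
studied in \cite{mt}.

\section{Defining reduced coloured homology}\label{sec:def}

\subsection{The multiplicity of the identity}

We use Bar-Natan's category of crossingless diagrams and dotted cobordisms
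\cite{barnatan,barnatan2} over $\bZ$, with two dots on a sheet equal to zero.
The homological and quantum shifts are $t$ and $q$, a dot has degree $q^{-2}$,
and we put
\[
s=tq .
\]
The complex of a diagram is formed by replacing each crossing with
\[
s^{-1/2}(\text{$0$-smoothing})\longrightarrow s^{1/2}(\text{$1$-smoothing}).
\]
Its homotopy type is invariant under the second and third Reidemeister moves. A
positive curl shifts it by $s^{-1/2}q^{-1}$ and a negative curl by the inverse.
A braid crossing is \emph{positive} if the over-strand runs from lower left to
upper right, and then its $0$-smoothing is the vertical one.

Consider diagrams in a rectangle with their ends on the top and bottom edges,
which we call the \emph{ceiling} and the \emph{floor}. A \emph{turnback} is an
arc with both ends on the same edge. After circles have been removed, every
object is a sum of shifted crossingless matchings. The only cobordisms of degree
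zero between matchings are multiples of identities, and the cobordisms of
non-zero degree span an ideal. So there is an additive functor $R$ to graded
abelian groups which sends the identity matching to $\bZ$, and kills dots and
all matchings with a turnback. It takes the stacking of $(n,n)$-diagrams, and
the juxtaposition of any diagrams, to tensor products.

Write $R(D)$ for the result of applying $R$ to the complex of $D$. It is zero if
$D$ has different numbers of ends on the ceiling and the floor, and it is the
Khovanov complex, up to a shift, if $D$ has no ends. Fix a field $\bF$. Let
$P(D)$ be the Poincar\'e polynomial of the homology of $R(D)\otimes\bF$, and let
$d(D)$ be its value at $t=q=1$. We write $f\leq g$ if $g-f$ has non-negative
coefficients. The long exact sequence of a crossing gives
\begin{equation}\label{eq:skein}
P(D)\leq s^{-1/2}P(D_0)+s^{1/2}P(D_1),
\end{equation}
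with equality if either term on the right vanishes. In particular a positive
(negative) braid crossing next to the ceiling or the floor can be removed at the
cost of a factor $s^{-1/2}$ (respectively $s^{1/2}$).

\subsection{Tangles in a cylinder}

We may regard $d$ as an invariant of tangles in $D^2\times[0,1]$ with their ends
on the two discs.

\begin{lem}\label{lem:d}
\begin{enumerate}
\item $d(T)$ is unchanged by isotopies during which the ends move on the
ceiling and the floor.
\item If $T$ is a union of tangles $T_i$ lying in disjoint vertical cylinders,
then $d(T)=\prod d(T_i)$.
\item If $T_0$ and $T_1$ are the smoothings of a crossing in some projection of
$T$, then $d(T)\leq d(T_0)+d(T_1)$.
\item If $T$ is the union of disjoint subtangles $T'$ and $T''$, each with as
many ends on the ceiling as on the floor, then $d(T)\geq d(T')\,d(T'')$.
\end{enumerate}
\end{lem}

\begin{proof}
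Moving the ends composes $T$ with braids, which gives (1). For (2) move the
cylinders so that they stand side by side. For (3) isotope the three tangles
simultaneously so that the crossing appears in the standard projection, and use
\eqref{eq:skein}.

For (4), move the ends so that the annular closure $L$ of $T$ is the union of
the closures $L'$ and $L''$ of $T'$ and $T''$. If a tangle has $m$ ends on the
floor and $m$ on the ceiling, the annular Khovanov complex of its closure lies
in annular gradings at most $m$. The part in grading $m$ comes from the
resolutions without turnbacks, and is the complex $R$ of the tangle. By
\cite[Theorem 3.1]{martin}, applied with weight $0$ on $L'$ and weight $1$ on
$L''$, there is a spectral sequence from the annular homology of $L$ over $\bF$
to that of the annular split union of $L'$ and $L''$, and it preserves the
annular grading. The homology of the split union is a tensor product. Now compare
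the top annular gradings.
\end{proof}

\subsection{The reduced theory}

Cut a knot $K$ open to get a $(1,1)$-diagram $D$ of writhe $w$, and let $D^n$ be
its blackboard $n$-cable. Khovanov's \emph{reduced $n$-coloured homology} is
\[
\rKh_n(K)=H\bigl((q^ns^{n^2/2})^w\,R(D^n)\bigr).
\]
See \cite{khovanov}, and \cite{gw} for this description of it. The $n$-cable of
a positive curl is isotopic to $n$ positive curls and a positive full twist. It
therefore contributes $q^{-n}s^{-n^2/2}$, which explains the shift. Unless stated
otherwise we take coefficients in $\bF$, so that $\dim\rKh_n(K)=d(D^n)$. For
$n=1$ we recover reduced Khovanov homology, whose dimension is at least
$\det K$. The dimension of $\rKh_n$ is multiplicative under connected sum.

\section{Bounding coloured homology for knots and links}\label{sec:all}

We begin with a single cabled crossing. A \emph{slot} of size $m$ is a diagram
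from which a disc has been removed, whose boundary meets the diagram in four
\emph{bunches} of $m$ points, at the corners NW, NE, SW and SE. Fixed bounded
complexes may be inserted elsewhere in the diagram. If $Z$ is a diagram in the
disc, let $\Phi(Z)$ be the polynomial $P$ of the filled-in diagram. The slot is
\emph{absorbing} if $\Phi(Z)=0$ whenever $Z$ contains an arc without crossings
that joins adjacent points of one bunch. In an absorbing slot, by
\eqref{eq:skein}, a braid crossing within a bunch and next to the boundary can be
removed at the cost of a factor $s^{\mp1/2}$.

Let $C_m$ be the $m$-cable of the crossing whose over-strand runs from SW to NE.
Let $X_k$ be the crossingless diagram with $k$ arcs from NW to NE, $k$ arcs from
SW to SE, and $m-k$ vertical arcs on each side. We use the symmetric Gaussian
binomials in $s$, so that $\qb21=s+s^{-1}$ and
\begin{equation}\label{eq:binom}
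\prod_{i=1}^m\bigl(s^{1/2-i}+s^{i-1/2}z\bigr)=\sum_{k=0}^m s^{mk-m^2/2}\qb mk z^k .
\end{equation}

\begin{lem}\label{lem:crossing}
In an absorbing slot of size $m$,
\[
\Phi(C_m)\leq\sum_{k=0}^m s^{mk-m^2/2}\qb mk\Phi(X_k).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:skein} at the leftmost crossing of $C_m$.

The vertical smoothing creates a free arc on the left. It also creates an arc
from SE to NE, which passes under the $m-1$ remaining over-strands and over the
$m-1$ remaining under-strands. This arc lies between the two layers, so it can be
pulled across to the right. We obtain $C_{m-1}$ with a vertical arc on each side,
together with $m-1$ positive braid crossings in each of the bunches SE and NE.
After absorbing these, the total coefficient is $s^{1/2-m}$.

The horizontal smoothing gives $C_{m-1}$ with one arc above and one below,
together with $m-1$ negative braid crossings in each of the bunches SW and NW.
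The total coefficient is $s^{m-1/2}$.

In both cases $C_{m-1}$ again sits in an absorbing slot. Continuing, we reach
$X_k$ exactly when the horizontal smoothing has been chosen $k$ times, and
\eqref{eq:binom} gives the result.
\end{proof}

Take a planar diagram in which each end is labelled ``ceiling'' or ``floor''.
Lay it in the disc $D^2\times\{\frac12\}$, displacing the strands slightly at
crossings, and prolong each end vertically according to its label. We call the
result a \emph{flat} tangle. When we need a diagram of it we use an oblique
projection, in which the planar diagram appears unchanged and the prolonged ends
appear as vertical lines.

To \emph{cut} a strand of a flat tangle is to delete a short interval and send
one of the new ends to the ceiling and the other to the floor. This can be done
in two ways. Choose some \emph{sites}, that is, short segments each transverse to
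a family of parallel strands. A \emph{state} $\varepsilon$ is a choice of one of
the two cuts for each strand at each site. Write $T_\varepsilon$ for the resulting
flat tangle.

\begin{lem}\label{lem:cut}
For a flat tangle $T$ we have $d(T)\leq\sum_\varepsilon d(T_\varepsilon)$.
\end{lem}

\begin{proof}
At each site, on one side of the parallel strands, add as many vertical strands
running from floor to ceiling as there are strands to be cut. Call the result
$T^+$. The new strands may be linked with $T$, but Lemma \ref{lem:d}(4) gives
$d(T)\leq d(T^+)$.

Seen from the side, the first vertical strand crosses the nearest horizontal
strand, and the two smoothings of this crossing are the two cuts. Apply Lemma
\ref{lem:d}(3). Either cut leaves a gap, through which the next vertical strand
can be moved up to the next horizontal strand. Repeating this at all sites gives
$d(T^+)\leq\sum_\varepsilon d(T_\varepsilon)$.
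\end{proof}

\begin{lem}\label{lem:local}
Let $T$ be a flat tangle consisting of one family of parallel strands crossing
over another, with any labelling of the ends. Then $d(T)=0$ if an over-strand has
both ends on the ceiling or an under-strand has both ends on the floor. Otherwise
let $r$ be the number of over-strands with both ends on the floor, and $r'$ the
number of under-strands with both ends on the ceiling. Then
$d(T)\leq(\sqrt2)^{r+r'}$.
\end{lem}

\begin{proof}
Draw the strands straight, so that each lies in its own vertical plane. Nothing
lies above an over-strand. So if it has an end on the ceiling, that end can be
slid along the ceiling towards the other end of the strand. If both ends are on
the ceiling the strand shrinks to a small turnback, and $d(T)=0$. If the other end
is on the floor, the strand becomes a vertical line at the edge of the picture and
can be discarded by Lemma \ref{lem:d}(2). The same applies to under-strands with
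an end on the floor.

We are left with $r$ over-strands and $r'$ under-strands. If $r\neq r'$ the numbers
of ends on the floor and ceiling differ, and $d(T)=0$. If $r=r'$ we have $C_r$ in a
slot whose SW and NE bunches lead to the floor and whose other bunches lead to the
ceiling. This slot is absorbing. Each arc of $X_k$ joins neighbouring bunches, so it
runs from floor to ceiling, and it lies in its own vertical cylinder. Hence each
$X_k$ gives $d=1$, and Lemma \ref{lem:crossing} gives
$d(T)\leq\sum_k\binom rk=2^r$.
\end{proof}

\begin{thm}\label{thm:knots}
Let $K$ be a knot with a diagram of $c$ crossings. For all $m,n\geq1$,
\[
\dim\rKh_{m+n}(K)\geq\dim\rKh_m(K)\cdot\dim\rKh_n(K),
\qquad
\dim\rKh_n(K)\leq(2+\sqrt3)^{cn}.
\]
Consequently the limit $h(K)=\lim_{n\to\infty}\frac1n\log\dim\rKh_n(K)$ exists, and
\[
\log\dim\rKh_1(K)\leq h(K)\leq c\log(2+\sqrt3).
\]
It is additive under connected sum, and it vanishes only for the unknot.
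\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lem:d}(4), applied to the first $m$ and the last
$n$ strands of the cable.

For the second, orient the diagram. Say that a cut has type $+$ if the incoming end
goes to the ceiling and the outgoing end to the floor, and type $-$ otherwise. Choose
a \emph{base edge} bordering the unbounded region. Cutting all $n$ strands of the cable
along this edge with type $+$ gives a flat tangle $T$. It is isotopic to the cabled
long knot up to moving the ends, so $d(T)=\dim\rKh_n(K)$.

Place one site on every other edge and apply Lemma \ref{lem:cut}. Each $T_\varepsilon$
falls into $c$ pieces in disjoint vertical cylinders, one for each crossing, and Lemma
\ref{lem:local} applies to each piece. Consider a strand of the cable passing through a
crossing. It has both ends on the floor if the cuts before and after it have types
$(+,-)$, and both ends on the ceiling if they have types $(-,+)$. So the bound of Lemma
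\ref{lem:local} is a product of one factor for each strand. With rows and columns indexed
by $+$ and $-$, the factor for an over-strand is the corresponding entry of
\[
U=\begin{pmatrix}1&\sqrt2\\0&1\end{pmatrix},
\]
and the factor for an under-strand is the corresponding entry of $U^{T}$.

The states can be chosen independently on the $n$ components of the cable. Summing over
them gives
\[
d(T)\leq\bigl((U_1U_2\cdots U_{2c})_{++}\bigr)^n ,
\]
where $U_i$ is $U$ or $U^T$ according as the $i$th passage of $K$ through a crossing is
over or under. The matrix $UU^T$ has trace $4$ and determinant $1$, so the operator norm
of $U$ satisfies $\|U\|^2=2+\sqrt3$. This proves the second inequality.

The sequence $\log\dim\rKh_n(K)$ is therefore superadditive and linearly bounded. By
Fekete's lemma the limit exists and is the supremum of the terms
$\frac1n\log\dim\rKh_n(K)$. Additivity follows from the multiplicativity of the dimension.
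Finally, $\dim\rKh_1(K)>1$ for every non-trivial knot by the theorem of Kronheimer and
Mrowka \cite{km}.
\end{proof}

On the unit circle the normalised coloured Jones polynomial is bounded by
$\dim\rKh_n(K)$. The volume conjecture would thus imply
$h(K)\geq\mathrm{Vol}(S^3\setminus K)/2\pi$.

Now let $L$ be a framed link with components $L_1,\dots,L_k$ and colours
$\ul n=(n_1,\dots,n_k)$, and let $L^{\ul n}$ be the corresponding cable.

\begin{thm}\label{thm:links}
Suppose that $L$ has a blackboard framed diagram with $c$ crossings, and let $n=\max n_j$.
Then
\[
\prod_{j=1}^k\bigl(\dim\Kh(L_j)\bigr)^{n_j}\;\leq\;\dim\Kh(L^{\ul n})\;\leq\;
2^{n_1+\dots+n_k}(2+\sqrt3)^{cn}.
\]
For a framed knot $K$ the numbers $(\dim\Kh(K^n))^{1/n}$ converge to their supremum
$\lambda(K)$, which is finite.
\end{thm}

\begin{proof}
The lower bound, and the supermultiplicativity of $\dim\Kh(K^n)$, follow from Lemma
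\ref{lem:d}(4). For the upper bound repeat the previous argument with a site on every edge,
counting a component without crossings as one edge. Suppose that $L_j$ passes $c_j$ times
through a crossing. Then each of its $n_j$ parallel copies contributes the trace of a product
of $c_j$ matrices $U$ and $U^T$, which is at most $2\|U\|^{c_j}$. Since $\sum c_j=2c$, the bound
follows.
\end{proof}

\section{Bounding coloured homology for alternating knots}\label{sec:alt}

The bound of Theorem \ref{thm:knots} is wasteful on long twists. To improve it we need slots
that are absorbing, and we obtain them by inserting projectors. Put
\[
\theta_j=1+t^{1-2j}q^{-2j},\qquad \Theta_k=\theta_1\theta_2\cdots\theta_k,\qquad\Theta_0=1 .
\]
For $0\leq i\leq n-1$ let $E_i$ be the Temperley--Lieb diagram $e_{n-1}e_{n-2}\cdots e_{n-i}$,
with products read from top to bottom. Thus $E_0$ is the identity. For $i\geq1$ the diagram $E_i$
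has an upper turnback in positions $n-1,n$ and a lower turnback in positions $n-i,n-i+1$.

\begin{prop}[Hogancamp \cite{hogancamp}]\label{prop:hog}
There are bounded complexes $\Pi_n$ of $(n,n)$-diagrams, with $\Pi_1$ a single strand, that have
the following properties.
\begin{enumerate}
\item Attaching a turnback to either end of $\Pi_n$ gives a contractible complex. Hence $\Pi_n$
absorbs a braid crossing at the cost of a factor $s^{\mp1/2}$.
\item Up to homotopy, $\Pi_n$ is an iterated mapping cone of the complexes
$(\Pi_{n-1}\sqcup1)E_i$ for $0\leq i\leq n-1$. The $i$th occurs twice, with shifts given by the two
terms of $s^{-i}\theta_{n-i}$.
\item $P(\Pi_n)=\Theta_n/\theta_1$, so $d(\Pi_n)=2^{n-1}$.
\item If $\Pi_n$ is inserted into the $n$-cable of a component of a tangle, it can be slid along that
component without changing the homotopy type.
\end{enumerate}
\end{prop}

We explain how to read this from \cite{hogancamp}, where $q$ is inverse to ours. Let $P_n$ be the
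Cooper--Krushkal projector \cite{ck}. Hogancamp constructs a complex $Q_n$ that kills turnbacks and is
an iterated cone of the complexes $(P_{n-1}\sqcup1)E_i$ with the shifts in (2). He shows that
$(Q_2\sqcup1_{n-2})(Q_3\sqcup1_{n-3})\cdots Q_n$ is homotopy equivalent to a bounded complex, and this
is $\Pi_n$. Part (2) holds because $\Pi_{n-1}$ absorbs $P_{n-1}$. Part (3) holds because $R(Q_j)$ has just
two generators, which lie in different quantum degrees. Part (4) is his invariance theorem for tangles
decorated by quasi-projectors, $\Pi_n$ being the quasi-projector $P_n(2,\dots,n)$.

If the component in (4) ends on the ceiling, we can slide $\Pi_n$ up to it. So \emph{inserting $\Pi_n$
into the cable of such a component multiplies $P$ by exactly $\Theta_n/\theta_1$.}

Iterating (2) presents $\Pi_n$ as an iterated cone of crossingless diagrams. Let $\pi_n$ be the formal sum
of these diagrams, with their shifts as coefficients. Replacing $\Pi_n$ by $\pi_n$ in any diagram, and
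extending $P$ linearly, can only increase $P$.

Let $n=k+a$ and let $Z$ be an $(n,n)$-diagram. Counting from the left, join the first $k$ upper ends and
the first $a$ lower ends of $Z$ to the ceiling, and the other ends to the floor, without introducing
crossings. Let $F_{k,a}(Z)$ be the polynomial $P$ of the result. The sum $\pi_n$ has $2^{n-1}n!$ terms, but
very few of them survive.

\begin{lem}\label{lem:F}
$F_{k,a}(\pi_n)=s^{-ka}\,\Theta_k\Theta_a/\theta_1$. In particular its value at $t=q=1$ is $2^{n-1}$.
\end{lem}

\begin{proof}
Let $Z$ be a crossingless $(n-1,n-1)$-diagram and consider $F_{k,a}((Z\sqcup1)E_i)$. If $k=0$ or $a=0$ this
vanishes unless $i=0$. By induction $F_{n,0}(\pi_n)=F_{0,n}(\pi_n)=\theta_2\cdots\theta_n$.

Suppose $k,a\geq1$. For $i=0$ the last strand has both ends on the floor. For $i\geq1$ the lower turnback of
$E_i$ has both ends on the ceiling or both on the floor, unless $n-i=a$. So only $i=k$ survives. In that case the
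lower turnback becomes a vertical strand at the far left, which we delete, and the upper turnback of $E_k$ leads the
last lower end of $Z$ to the floor. What remains is the diagram defining $F_{k,a-1}(Z)$. Hence
\[
F_{k,a}(\pi_n)=s^{-k}\theta_a\,F_{k,a-1}(\pi_{n-1}),
\]
and the formula follows by induction on $a$.
\end{proof}

For a diagram $Z$ with four bunches of size $n$, let $\tau Z$ be obtained by attaching $C_n$ on top, and
$\sigma Z$ by attaching $C_n$ on the right. A turnback can be pulled through a cabled crossing. So if the slot
$\Phi$ is absorbing, then so are $Z\mapsto\Phi(\tau Z)$ and $Z\mapsto\Phi(\sigma Z)$. Define linear operators on
the span of $X_0,\dots,X_n$ by
\begin{align*}
AX_k&=q^{k}\sum_{j=k}^n s^{n^2/2-(n-k)(n-j)}\qb{n-k}{j-k}X_j,\\
BX_k&=q^{k-n}\sum_{j=0}^k s^{kj-n^2/2}\qb kj X_j .
\end{align*}

\begin{lem}\label{lem:twist}
In an absorbing slot, $\Phi(\tau X_k)\leq\Phi(AX_k)$ and $\Phi(\sigma X_k)\leq\Phi(BX_k)$.
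\end{lem}

\begin{proof}
Put $a=n-k$, and let $Y_k$ be $C_a$ with $k$ arcs above it and $k$ arcs below it. In $\tau X_k$ the $k$ upper
arcs of $X_k$ pass under the left-hand vertical arcs and over the right-hand ones, and they cross themselves in the
$k$-cable of a negative curl. They lie between the two families of vertical arcs, so they can be pulled up to the top
of the disc. This leaves $Y_k$, together with the cabled curl and $ka$ negative braid crossings in each upper bunch.
The cabled curl contributes $q^ks^{k^2/2}$, so
\begin{equation}\label{eq:Y}
\Phi(\tau X_k)=q^ks^{k^2/2+ka}\,\Phi(Y_k).
\end{equation}
Now apply Lemma \ref{lem:crossing} to $C_a$. The diagram $X_j$ occurs with the power of $s$ equal to
$k^2/2+ka+a(j-k)-a^2/2=n^2/2-a(n-j)$, as required.

Reflection in the SW--NE diagonal exchanges $\tau$ with $\sigma$ and $X_k$ with $X_{n-k}$, and it reverses the sign of
every crossing and curl. So the second inequality follows by the same argument with $s$ and $q$ inverted.
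\end{proof}

Set $t=q=1$ and identify $X_k$ with the monomial $H^kV^{n-k}$. Then $A$ becomes the substitution $V\mapsto V+H$, and $B$
becomes the substitution $H\mapsto H+V$. The cable of a twist with $m$ crossings is $\tau^mX_0$ or its mirror image. In an
absorbing slot it is therefore bounded by a sum of $(m+1)^n$ diagrams $X_k$.

\begin{prop}\label{prop:twists}
Suppose that the crossings of a diagram of $K$ are divided into $\nu\geq1$ twists, with $m_1,\dots,m_\nu$ crossings. Then
\[
\dim\rKh_n(K)\leq\Bigl(4^\nu\prod_{i=1}^\nu(m_i+1)\Bigr)^n .
\]
\end{prop}

\begin{proof}
Shrink the twists into small discs, which are joined by $2\nu$ edges. Working on the sphere, we may assume that one of these
edges borders the unbounded region. Take it as the base edge and form the flat cable $T$ as in Theorem \ref{thm:knots}. On each
of the other $2\nu-1$ edges mark a small box, with one site on either side of it. Let $T^+$ be obtained by adding vertical strands
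at the sites, as in Lemma \ref{lem:cut}. Choose the positions so that, in the oblique projection, thin vertical strips through the
sites and the base miss all the boxes and discs.

The new strands lie outside the cable, so Proposition \ref{prop:hog}(4) applies to $T^+$. Insert $\Pi_n$ in every box, call the
result $T^+_\Pi$, and put $N=2^{(n-1)(2\nu-1)}$. Then
\begin{equation}\label{eq:N}
N\cdot\dim\rKh_n(K)\leq N\cdot d(T^+)=d(T^+_\Pi).
\end{equation}
Each disc is now an absorbing slot, since a turnback can be pulled along an edge to a box, the ceiling or the floor. By Lemma
\ref{lem:twist}, $d(T^+_\Pi)$ is at most a sum of $\prod(m_i+1)^n$ terms in which each twist is replaced by some $X_k$. It remains
to bound each term by $4^{\nu n}N$.

Use the vertical strands to make the cuts, as in the second half of the proof of Lemma \ref{lem:cut}. This takes place in the
vertical strips, away from the boxes. Fix a state. Whatever diagrams are put into the boxes, the cut tangle lies in disjoint vertical
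cylinders, one for each box and one for each of the $2\nu n$ arcs of the diagrams $X_k$. The state contributes zero unless each of
these arcs has one end on the floor and one on the ceiling. Every cut is adjacent to one of these arcs, so at most $2^{2\nu n}$ states
contribute.

For such a state, consider the strands leaving one end of a box. They form a braid, followed by a crossingless pattern in which a
first group goes to the ceiling and a second group to the floor. By Proposition \ref{prop:hog}(1) we may insert the inverse braids
next to $\Pi_n$ without changing $d$. Having done so, replace each $\Pi_n$ by $\pi_n$, which can only increase $d$. We now have a sum
of ordinary tangles, and Lemma \ref{lem:d}(2) applies to each. An arc contributes $1$. A box contributes $0$ if it has different
numbers of ends on the ceiling and the floor, and otherwise it contributes the value of some $F_{k,a}(\pi_n)$ at $t=q=1$. This value is
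$2^{n-1}$ by Lemma \ref{lem:F}. So the state contributes at most $N$, and $N$ cancels in \eqref{eq:N}.
\end{proof}

\begin{thm}\label{thm:alt}
For every alternating knot $K$ and every $n\geq1$,
\[
(\det K)^n\leq\dim\rKh_n(K)\leq(\det K)^{12n}.
\]
\end{thm}

\begin{proof}
The lower bound follows from Theorem \ref{thm:knots}. An alternating knot is a connected sum of prime alternating knots
\cite{menasco}, and both the dimension and the determinant are multiplicative. So we may assume that $K$ is prime. After flypes it has a
reduced alternating diagram that is twist-reduced \cite{lackenby}. Let $m_1,\dots,m_\nu$ be the sizes of its twist regions. Stoimenow
\cite{stoimenow} proved that $\det K\geq2\gamma^{\nu-1}$, where $\gamma\approx1.425$. Since $\sqrt2<\gamma<2$, this gives
$8^\nu\leq(\det K)^6$.

Recall that $\det K$ is the number of spanning trees of either Tait graph. A twist region with $m_i\geq2$ is a family of parallel edges in
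one of the two graphs. Edges from different twist regions are not parallel, because the diagram is twist-reduced. Fix one of the graphs and
replace each such family by a single edge. These edges form a simple planar graph, which is a union of three forests. Extend one of the forests
to a spanning tree. Varying the edge chosen in each family gives distinct spanning trees, so the product of the $m_i$ over that forest is at most
$\det K$. There are six forests in all, so $\prod m_i\leq(\det K)^6$. Hence
\[
4^\nu\prod(m_i+1)\leq8^\nu\prod m_i\leq(\det K)^{12},
\]
and Proposition \ref{prop:twists} finishes the proof.
\end{proof}

\section{Calculating coloured homology for two-bridge knots}\label{sec:two}

For a two-bridge knot one box is enough and no cuts are needed, and the estimate becomes exact.

Let $W$ be a word in $\tau$ and $\sigma$. Applying it to two vertical arcs, with $n=1$, gives a rational tangle. Let $(x,y)$ be obtained from
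$(0,1)$ by letting $\tau$ act as $(x,y)\mapsto(x+y,y)$ and $\sigma$ as $(x,y)\mapsto(x,x+y)$. Add one more twist $\tau$, join NW to SW around the
left-hand side, and lead NE to the ceiling and SE to the floor. By the classification of two-bridge knots, every two-bridge knot $K$ has a
$(1,1)$-diagram $D$ of this form, and $\det K=x+y$.

In the cable $D^n$, insert $\Pi_n$ on the left-hand closing arc. Let $\Phi$ be the slot occupied by $WX_0$, so that the last twist lies outside
the disc. Two of its bunches lead to $\Pi_n$, one to the ceiling and one to the floor. It is therefore absorbing.

\begin{lem}\label{lem:closure}
$\Phi(X_k)\leq q^{2k-n}s^{k^2-n^2/2}\,\Theta_k\Theta_{n-k}/\theta_1$.
\end{lem}

\begin{proof}
Put $a=n-k$. The larger slot that includes the last twist is also absorbing. By \eqref{eq:Y} we may replace $\tau X_k$ by $Y_k$, with a factor
$q^ks^{k^2/2+ka}$.

Put an arbitrary diagram $Z$ in the box and follow the strands through $Y_k$. At the top of the box, the first $k$ strands go to the ceiling and
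the last $a$ go to the floor. At the bottom, the first $k$ go to the floor and the last $a$ go to the ceiling. These last $a$ strands are the
over-strands of $C_a$, so we may sweep them over the box to its left-hand side. The result is the diagram defining $F_{k,a}(Z)$ with three additions:
a braid $\beta$ with $ka$ positive crossings directly below the box, $ka$ positive braid crossings at the ceiling, and the $a$-cable of a curl. The curl
is positive, because it accounts for the $a^2$ positive crossings of $C_a$. The last two additions contribute $s^{-ka/2}$ and $q^{-a}s^{-a^2/2}$.

Now $\Pi_n\simeq s^{-ka/2}\,\Pi_n\beta^{-1}$. Make this replacement, expand $\Pi_n$ as $\pi_n$, and apply the sweep to each term. We obtain
\[
\Phi(X_k)\leq q^ks^{k^2/2+ka}\cdot q^{-a}s^{-a^2/2-ka}\cdot F_{k,a}(\pi_n).
\]
Lemma \ref{lem:F} gives the result, since $k^2/2-a^2/2-ka=k^2-n^2/2$.
\end{proof}

\begin{thm}\label{thm:twobridge}
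Let $K$ be a two-bridge knot. For every $n\geq1$ the integral homology $\rKh_n(K)$ is free of rank $(\det K)^n$. Let $W$ and $D$ be as above, let $w$
be the writhe of $D$, and define $c_0,\dots,c_n$ by $W(A,B)X_0=\sum c_kX_k$, where $A$ is substituted for $\tau$ and $B$ for $\sigma$. Then the
Poincar\'e polynomial of $\rKh_n(K)$ is
\[
(q^ns^{n^2/2})^w\sum_{k=0}^n c_k\,q^{2k-n}s^{k^2-n^2/2}\,\frac{\Theta_k\Theta_{n-k}}{\Theta_n}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:hog}, repeated use of Lemma \ref{lem:twist}, and Lemma \ref{lem:closure},
\[
P(D^n)\,\frac{\Theta_n}{\theta_1}=\Phi(WX_0)\leq\sum_{k=0}^nc_k\,q^{2k-n}s^{k^2-n^2/2}\,\frac{\Theta_k\Theta_{n-k}}{\theta_1}.
\]
At $t=q=1$ we have $\sum c_kX_k=(xH+yV)^n$, so the right-hand side equals $2^{n-1}(\det K)^n$. The left-hand side equals $2^{n-1}\dim\rKh_n(K)$, which
is at least $2^{n-1}(\det K)^n$ by Theorem \ref{thm:knots}. The difference of the two polynomials has non-negative coefficients with sum zero, so it
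vanishes. This proves the formula over every field. Since the dimension does not depend on the field, the integral homology has no torsion.
\end{proof}

For the positive trefoil take $W=\tau^2$. Using \eqref{eq:binom} the formula simplifies to
\[
q^{2n}\sum_{k=0}^n\qb nk q^{3k}s^{3nk}\,\Theta_k ,
\]
which for $n=2$ is
\[
q^4+t^4q^{10}+t^5q^{12}+t^6q^{12}+t^7q^{14}+t^8q^{16}+t^9q^{18}+t^{11}q^{20}+t^{12}q^{22}.
\]

\section{Khovanov's unreduced definition}

We finish with the theory $\KH_n(K)$ of a framed knot, working over $\bF_2$ as in \cite{mt}. It is the homology of a complex whose $i$th term is a
sum of $\binom{n-i}{i}$ copies of $\Kh(K^{n-2i})$. With Bar-Natan's theory in place of $\Kh$, the homology has dimension $n+1$ for every knot
\cite{mt}. The undeformed theory behaves quite differently.

\begin{thm}
Let $K$ be a non-trivial framed knot and let $\lambda=\lambda(K)$ be as in Theorem \ref{thm:links}. Then $6\leq\lambda<\infty$ and
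\[
\frac{\lambda+\sqrt{\lambda^2-4}}{2}\;\leq\;\limsup_{n\to\infty}\bigl(\dim\KH_n(K)\bigr)^{1/n}\;\leq\;\lambda+\lambda^{-1}.
\]
\end{thm}

\begin{proof}
Over $\bF_2$ the dimension of $\Kh(K)$ is twice that of $\rKh_1(K)$. The latter is odd, and it is greater than $1$ by \cite{km}. So $\lambda\geq6$.
Put $d_m=\dim\Kh(K^m)$, with $d_0=1$. Then $d_m\leq\lambda^m$, and
\[
\dim\KH_n(K)\leq\sum_i\binom{n-i}{i}\lambda^{n-2i}\leq(\lambda+\lambda^{-1})^n .
\]

For the lower bound, the Euler characteristic $\chi_n=\sum_i(-1)^i\binom{n-i}{i}d_{n-2i}$ satisfies $|\chi_n|\leq\dim\KH_n(K)$. Inverting this
relation gives $d_n=\sum_mb_{n,m}\chi_m$, where $b_{n,m}$ is the multiplicity of the $(m+1)$-dimensional irreducible representation of
$\mathfrak{sl}_2$ in the $n$th tensor power of the standard one. Suppose that $\dim\KH_m(K)\leq Cr^m$ for all $m$, where $r\geq1$. Comparing
characters gives
\[
d_n\leq C\sum_mb_{n,m}r^m\leq C(r+r^{-1})^n .
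\]
Hence $r+r^{-1}\geq\lambda$, which is the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barnatan} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem{barnatan2} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007).

\bibitem{bs} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem{conners} L.~Conners, \emph{Doubly-graded exponential growth of colored torus knot homology}, arXiv:2512.20597.

\bibitem{ck} B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. 3 (2012).

\bibitem{gl} S.~Garoufalidis and T.~T.~Q.~L\^e, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011).

\bibitem{ggs} E.~Gorsky, S.~Gukov and M.~Sto\v{s}i\'c, \emph{Quadruply-graded colored homology of knots}, Fund. Math. 243 (2018).

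\bibitem{gw} J.~E.~Grigsby and S.~Wehrli, \emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. 223 (2010).

\bibitem{hogancamp} M.~Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019), arXiv:1405.2574.

\bibitem{khovanov} M.~Khovanov, \emph{Categorifications of the colored Jones polynomial}, J. Knot Theory Ramifications 14 (2005).

\bibitem{km} P.~Kronheimer and T.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem{lackenby} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. 88 (2004).

\bibitem{le} T.~T.~Q.~L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. 9 (2018).

\bibitem{mt} M.~Mackaay and P.~Turner, \emph{Bar-Natan's Khovanov homology for coloured links}, arXiv:math/0502445.

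\bibitem{martin} G.~Martin, \emph{Annular Khovanov homology and meridional disks}, arXiv:2103.01269.

\bibitem{menasco} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).

\bibitem{merkl} K.~Ritter von Merkl, \emph{Computing colored Khovanov homology}, arXiv:2505.03916.

\bibitem{rozansky} L.~Rozansky, \emph{Khovanov homology of a unicolored B-adequate link has a tail}, Quantum Topol. 5 (2014).

\bibitem{stoimenow} A.~Stoimenow, \emph{Graphs, determinants of knots and hyperbolic volume}, Pacific J. Math. 232 (2007).

\bibitem{sw} M.~Sto\v{s}i\'c and P.~Wedrich, \emph{Rational links and DT invariants of quivers}, Int. Math. Res. Not. (2021).

\bibitem{wedrich2} P.~Wedrich, \emph{Categorified $\mathfrak{sl}_N$ invariants of colored rational tangles}, Algebr. Geom. Topol. 16 (2016).

\bibitem{wedrich} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019).

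\bibitem{xu} Y.~Xu, \emph{Colored HOMFLY homology for positive two-strand torus knots}, arXiv:2611.35424.

\end{thebibliography}

\end{document}
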